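\documentclass{amsart}
\title[Deformations of compact complex homogeneous manifolds]
{Small deformations of compact complex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
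\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\begin{abstract}
We determine the Kuranishi family of every compact complex homogeneous manifold and the holomorphic vector fields on all its members.
The main step extends Bott's vanishing theorem from flag manifolds to the Atiyah bundle of an arbitrary Tits fibration.
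We characterize the rigid homogeneous manifolds, and we show that all the others, except for tori, have arbitrarily small non-homogeneous deformations.
\end{abstract}

\maketitle

\section{Introduction}
Bott \cite{B} showed that the tangent bundle of a flag manifold has no higher cohomology, so that flag manifolds are locally rigid.
For non-K\"ahler homogeneous manifolds, the deformation problem has been studied in two separate classes.
The first consists of the parallelizable manifolds.
Here Nakamura \cite{Nak} found non-homogeneous deformations, Ghys \cite{Ghy} determined the Kuranishi spaces of compact quotients of $SL(2,\C)$, Rollenske \cite{Rol} treated nilmanifolds, and Winkelmann \cite{Win} proved that rigidity is equivalent to $b_1=0$.
The second consists of the simply connected manifolds.
Here Ise \cite{Ise} and Griffiths \cite{Gri} computed the infinitesimal deformations, Griffiths produced families from commuting vector fields, and Akao \cite{Aka} treated Calabi--Eckmann manifolds.
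Ishida and Kasuya \cite{IK} described the Kuranishi space of a simply connected compact Lie group by commuting tuples.
Under a non-resonance condition they computed the vector fields on the deformed manifolds, and deduced that these structures are not invariant.

A general compact complex homogeneous manifold $X$ is a fiber bundle $\pi:X\to Q$, the Tits fibration, whose base is a flag manifold and whose fiber $F=L/\Gamma$ is parallelizable.
The structure group need not be reductive, and $X$ can be far from both classes above.
For instance, its automorphism group can have dimension exponential in $\dim X$ (Snow and Winkelmann \cite{SW}).
To our knowledge, neither the Kuranishi space nor a criterion for rigidity was known in this generality.

In this paper we solve the local deformation problem for all such $X$.
Put $\cA=\pi_*\Theta_X$, where $\Theta_X$ is the tangent sheaf.
We first prove that
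\[
H^i(Q,\Sym^k\cA)=0\qquad (i>0,\ k\ge 0)
\]
(Theorem \ref{vanish}). For $X=Q$ and $k=1$ this is Bott's theorem.
It does not follow from the global generation of $\cA$ (Remark \ref{cubic}).
The proof combines the symplectic geometry of $T^*X$ with an arithmetic property of the lattice $\Gamma$.

We then construct a holomorphic fiber bundle $\hat X\to X$ with contractible fibers, and an extension of vector bundles $0\to\cV\to\hat\cA\to\cA\to0$ on $Q$ such that sections of $\hat\cA$ are vector fields on $\hat X$.
An involutive sub-bundle $\cV_t\subset\hat\cA$ near $\cV$ is a foliation of $\hat X$, and a transversal to it is a deformation $X_t$ of $X$.
Let $\Sigma$ be the image of $\Gamma$ in the adjoint group of the semisimple quotient of $L$.
We prove that the Kuranishi space of $X$, with its possibly non-reduced structure, is the germ at $(\cV,1)$ of
\[
\bigl\{(\cV_t,\rho)\ \bigm|\ [\cV_t,\cV_t]\subset\cV_t,\quad \rho\in\Hom(\Sigma,\Aut X_t)\bigr\}
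\]
(Theorem \ref{main}).
If $b_1(\Sigma)=0$, for example if $L$ has no simple factor of type $SL(2,\C)$, then $\rho$ disappears and the Kuranishi space is a germ of a subscheme of a Quot scheme of $Q$.
The theorem also gives the vector fields on every small deformation, with no non-resonance condition.

Finally we obtain two classifications.
The manifold $X$ is locally rigid if and only if $H^1(X,\cO_X)=0$, and this holds if and only if $b_1(F)=0$ (Theorem \ref{rigid}).
All small deformations of $X$ are homogeneous if and only if $X$ is locally rigid or a torus (Theorem \ref{nonhom}).
All our results concern small deformations; we make no claim about deformations in the large.

Several ingredients come from earlier work.
Deforming a foliation and taking a transversal is the method of \cite{Ha,LMN,IK}, and the twist by $\rho$ is that of Ghys \cite{Ghy}.
Our description of the cohomology of $F$ builds on \cite{Nak,Sak,Ak2,Win,Kas}.
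For $X=Q$, the generic finiteness of the moment map is due to Richardson \cite{Ric}, and its use for vanishing theorems is classical (see \cite{Bro}).

\section{Notations and conventions}\label{notation}
Let $X$ be a connected compact complex manifold on which $\Aut X$ is transitive, and let $\g=H^0(X,\Theta_X)$.
Write $X=G/H$, where $G$ is the universal cover of the identity component of $\Aut X$.
Let $I$ be the normalizer of the identity component $H^0$.
By the normalizer theorem (\cite{Tit,BR}, see also \cite[Chapter 3]{Ak}), $I$ is connected, it contains the radical of $G$, and $Q=G/I$ is a flag manifold, possibly a point. We put
\[
L=I/H^0,\qquad \Gamma=H/H^0,\qquad F=L/\Gamma,\qquad P=G/H^0.
\]
Thus $P\to Q$ is a principal $L$-bundle, $\Gamma$ is a cocompact lattice in $L$, and $P$ is the universal cover of $X=P/\Gamma$.

The Atiyah bundle $\cA=TP/L$ satisfies $TX=\pi^*\cA$.
Hence $\cA=\pi_*\Theta_X$, and $\cA$ is generated by its space of global sections $\g$.
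A group with a lattice is unimodular, so the holomorphic character $\det\Ad$ of $L$ is trivial and $\det\cA\cong K_Q^{-1}$.

Let $S$ be a Levi subgroup of $G$. It is simply connected and $S_0=S\cap I$ is parabolic.
We have $I=S_0\ltimes\operatorname{Rad}G$ and $P=S\times_{S_0}L$.
Moreover $S_0=\mathbf T\ltimes S_0'$, where the commutator subgroup $S_0'$ is simply connected and $\mathbf T\cong(\C^*)^r$.
The projection $I\to\mathbf T$ is an isomorphism on fundamental groups. This gives the following property.
\begin{enumerate}
\item[(E)] Every homomorphism from $\pi_1(I)$ to a complex vector space extends to a holomorphic homomorphism on the universal cover $\tilde I$.
\end{enumerate}

Let $\tilde L=L_s\ltimes R$ be a Levi decomposition of the universal cover of $L$, let $N$ be its nilradical, and let $\tilde\Gamma$ be the preimage of $\Gamma$.
The Lie algebras are $\fl,\fl_s,\fr,\fn$.
Since $L_s$ has no compact factor, $\tilde\Gamma\cap R$ and $\tilde\Gamma\cap N$ are cocompact in $R$ and $N$, and the image $\Gamma_s$ of $\tilde\Gamma$ in $L_s$ is a cocompact lattice (\cite[Chapter VIII]{Rag}, \cite{Gen}).
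Put $F_s=L_s/\Gamma_s$.
The image $\Sigma$ of $\Gamma_s$ in the adjoint group of $L_s$ is a quotient of $\Gamma$.
It acts properly and cocompactly on $E=K\backslash L_s$, where $K$ is a maximal compact subgroup.
The complex $A^*(E)^\Sigma$ of invariant complex forms computes $H^*(\Sigma,\C)$.

\section{Cohomology of the Atiyah bundle}

\subsection{Invariant polynomials}
The ideal $\fd=\fl_s+\fn$ contains $[\fl,\fl]$ and does not depend on the choice of $\fl_s$.
Put $J^i=(\Sym^i\fd)^{\fd}$.

\begin{lem}\label{arith}
The group $L$ acts on each $J^i$ with determinant $1$.
\end{lem}
\begin{proof}
It suffices to treat the action of $R$.
The ideal of $\fl_s$ acting trivially on $\fn$ centralizes $\fr$.
It is a direct factor of $\fd$ and contributes to $\bigoplus J^i$ a tensor factor on which $R$ acts trivially.
So we may replace $\fd$ by $\fl_1\ltimes\fn$, where $\fl_1$ is the complementary ideal of $\fl_s$. We regard $\fl_1$ as an algebra of derivations of $\fn$.

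View $\fn$ as a real Lie algebra.
The $\Z$-span of $\log(\tilde\Gamma\cap N)$ is a $\tilde\Gamma$-stable lattice, and it defines a rational structure on $\fn$ \cite[Chapter II]{Rag}.
Let $\mathbf G\subset\mathbf G'$ be the real Zariski closures of $\Ad\tilde\Gamma$ and $\Ad\tilde L$ in $GL_\R(\fn)$.
Then $\mathbf G$ is defined over $\Q$, and $\fl_1$ is a Levi subalgebra of $\Lie\mathbf G'$.
By the Borel density theorem for $\Gamma_s$ \cite[Chapter V]{Rag}, $\Lie\mathbf G$ maps onto the semisimple quotient of $\Lie\mathbf G'$.
Hence a rational Levi subalgebra of $\Lie\mathbf G$ is a Levi subalgebra of $\Lie\mathbf G'$.
It lies in the derived algebra of $\Lie\mathbf G'$, which is $\ad[\fl,\fl]|_{\fn}$, so it is conjugate to $\fl_1$ under $\tilde L$.
After changing $\fl_s$, we may assume that $\fl_1$ is rational.
Then the real Lie algebra $\fd$ and the spaces $J^i_\R=(\Sym^i_\R\fd)^{\fd}$ are defined over $\Q$.

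Let $\mathbf C$ be the centralizer of $\fl_1$ in $\Aut_\R(\fn)$ and let $\mathbf U=\exp\ad\fn$. Both are $\Q$-groups.
Since $\fr=\fr^{\fl_s}+\fn$, we have $\Ad R\subset\mathbf{CU}$.
The group $\mathbf C$ acts on $\fd$, fixing $\fl_1$.
The connected group $\mathbf C\cap\mathbf U$ has Lie algebra $\ad(\fn^{\fl_1})$, so it acts on $\fd$ by inner automorphisms.
Thus $J^i_\R$ is a representation of $\mathbf{CU}/\mathbf U$ defined over $\Q$, and it induces the given action of $R$.
A $\Q$-character takes the values $\pm1$ on an arithmetic subgroup.
Therefore $|\det(g|J^i_\R)|=1$ for $g\in\tilde\Gamma\cap R$, and by cocompactness for all $g\in R$.

Now $J^i_\R\otimes\C=\bigoplus_{a+b=i}J^a\otimes\overline{J^b}$. Hence
\[
\sum_{a+b=i}\dim J^b\cdot\log|\det(g|J^a)|=0\qquad(g\in R).
\]
As $J^0=\C$, induction gives $|\det(g|J^i)|=1$. A holomorphic character of modulus one is trivial.
\end{proof}

\subsection{The moment map}
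For a globally generated vector bundle $\mathcal E$ on $Q$, evaluation of sections gives a proper algebraic map $\mu:\mathcal E^*\to H^0(Q,\mathcal E)^*$ on the total space of the dual bundle.
Its fibers embed in $Q$.
It is generically finite if and only if the top Segre class of $\mathcal E$ is non-zero.

\begin{prop}\label{moment}
Let $M$ be a connected linear algebraic group with Lie algebra $\m$.
Let $P_1\to Q$ be a holomorphic principal $M$-bundle whose Atiyah bundle $\cA_1$ is globally generated and has determinant $K_Q^{-1}$.
Assume that every non-zero semi-invariant polynomial on $\m^*$ divides a non-zero invariant polynomial.
Then $\mu:\cA_1^*\to H^0(Q,\cA_1)^*$ is generically finite.
\end{prop}
\begin{proof}
Put $\fb=H^0(Q,\cA_1)$.
The Lie algebra $\fb$ and the group $M$ have commuting Hamiltonian actions on $T^*P_1$, whose symplectic form $\omega$ is exact.
We have $T^*P_1/M=\cA_1^*$, and the moment map of $\fb$ is the pull-back of $\mu$, again denoted by $\mu$.
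Let $\nu:T^*P_1\to\m^*$ be the moment map of $M$. It is a surjective submersion.

A rational invariant on $\m^*$ is a quotient of two semi-invariants of the same weight.
By the assumption it is a quotient of two invariant polynomials.
Rational invariants separate general orbits \cite{Ros}.
Hence there is a dense open invariant set $\Omega\subset\m^*$ such that, at each $y\in\Omega$, the differentials of the invariant polynomials span the stabilizer $\m_y$.

Let $\lambda$ be a general point of $\mu(\cA_1^*)$, so that $\mu(\cA_1^*)$ is smooth at $\lambda$ and $\mu$ is a submersion onto it along $\mu^{-1}(\lambda)$.
Let $C\subset\cA_1^*$ be a connected component of the fiber, and let $\tilde C\subset T^*P_1$ be the principal $M$-bundle over it.
We may assume that $\nu(\tilde C)$ meets $\Omega$.
The total space $\cA_1^*$ has trivial canonical bundle and $C$ has trivial normal bundle.
So $C$ is a projective submanifold of $Q$ with trivial canonical bundle. We show that it is a point.

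At $p\in\tilde C$ we have $T_p\tilde C=(\fb\cdot p)^\perp$.
The kernel of $\omega|_{\tilde C}$ is therefore $\cN_p=\fb_\lambda\cdot p$, where $\fb_\lambda$ is the coadjoint stabilizer.
It has constant dimension, because the kernel of $\fb\to\fb\cdot p$ is the annihilator of $T_\lambda\mu(\cA_1^*)$.
Elements of $\fb_\lambda$ induce vector fields on $Q$ tangent to $C$.
The identity component of the stabilizer of $C$ in $\Aut Q$ is a linear algebraic group, and it acts trivially on $C$ since $C$ is not uniruled.
Thus $\cN_p\subset\m\cdot p$.
The bundles $T\tilde C/\cN$ and $(\m\cdot p)/\cN$ descend to holomorphic bundles $W$ and $W_0$ on $C$, with
\[
0\to W_0\to W\to TC\to0 .
\]
Since $W$ is symplectic, $\det W_0$ is trivial.

For an invariant polynomial $f$, the function $f\circ\nu$ descends to the compact manifold $C$, so it is constant on $\tilde C$.
Its Hamiltonian vector $df_{\nu(p)}\cdot p$ therefore lies in $\cN_p$.
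If $\nu(p)\in\Omega$, we get $\m_{\nu(p)}\cdot p\subset\cN_p$.
But $\m_{\nu(p)}\cdot p$ is the kernel of $\omega$ on $\m\cdot p$.
So $\omega|_{W_0}$ is non-degenerate at one point of $C$.
Its determinant is a section of a trivial line bundle, so it is non-degenerate everywhere.
The orthogonal complement $W_0^\perp\cong TC$ then gives a non-degenerate holomorphic $2$-form $\omega_C$ on $C$.

The preimage of $W_0^\perp$ in $T\tilde C$ is the kernel of $d\nu|_{\tilde C}$.
It is $M$-invariant and maps onto $TC$, so it contains a smooth principal connection.
As $\nu$ is constant on horizontal paths, $\nu(\tilde C)$ is a single orbit $M\cdot y$.
Hence $D=\tilde C\cap\nu^{-1}(y)$ is a holomorphic principal $M_y$-bundle over $C$.
The pull-back of $\omega_C$ to $D$ is the exact form $\omega|_D$.

Consider the finite \'etale cover $C'=D/M_y^0$ of $C$.
The kernel of $H^2(C',\C)\to H^2(D,\C)$ is the image of the transgression from $H^1(M_y^0,\C)$.
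It is spanned by the Chern classes of the holomorphic line bundles given by the characters of $M_y^0$, so it has type $(1,1)$.
By the Hodge decomposition on $C'$, it contains no non-zero holomorphic $2$-form.
Thus $\omega_C=0$ and $\dim C=0$.
\end{proof}

\subsection{A Bott type theorem}
\begin{thm}\label{vanish}
For every compact complex homogeneous manifold $X$, the map $\mu:\cA^*\to\g^*$ is generically finite, and
\[
H^i(Q,\Sym^k\cA)=0\qquad(i>0,\ k\ge0).
\]
In particular $H^1(X,\Theta_X)\cong H^0(Q,R^1\pi_*\cO_X\otimes\cA)$.
\end{thm}
\begin{proof}
The group $L$ need not be algebraic, so we first replace it.
Let $\phi:S_0\to L$ be the projection.
Regard $L_s\ltimes N$ as an algebraic group with unipotent radical $N$. Its Lie algebra is $\fd$.
The torus $\mathbf T$ acts on it algebraically through $\Ad\circ\phi$. Put $M=\mathbf T\ltimes(L_s\ltimes N)$.
Since $S_0'$ is simply connected and $\phi_*(\Lie S_0')\subset\fd$, the map $\phi$ factors as $S_0\to M\to L$.
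Let $\cA_1$ be the Atiyah bundle of $S\times_{S_0}M$.

The map $\m\to\fl$ is the identity on $\fd$, and $M$ acts trivially on $\m/\fd$ and $\fl/\fd$.
So the kernel and the cokernel of $\cA_1\to\cA$ are trivial bundles.
A trivial quotient of a globally generated bundle splits off, so the image of $\cA_1$ is globally generated.
As $H^1(Q,\cO_Q)=0$, so is $\cA_1$. It has the same Chern classes and the same determinant as $\cA$.

Let $f\in\Sym\m$ be a non-zero semi-invariant. Its weight $\beta$ is a character of $\mathbf T$.
Filter $\Sym\m$ by the degree in $\Lie\mathbf T$.
The associated graded module is $\Sym(\m/\fd)\otimes\Sym\fd$, with trivial action on the first factor.
The leading coefficients of $f$ thus show that $\beta$ is a weight of some $J^i$.
Take a basis of weight vectors of $J^i$ and omit one vector of weight $\beta$.
By Lemma \ref{arith}, the product $f'$ of the others has weight $\beta^{-1}$. So $ff'$ is invariant.

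By Proposition \ref{moment}, the top Segre class of $\cA_1$, and hence that of $\cA$, is non-zero. This proves the first assertion.
The Grauert--Riemenschneider theorem \cite{GR} says that the canonical bundle of a smooth variety has no higher direct images under a proper generically finite map.
The canonical bundle of $\cA^*$ is trivial and $\g^*$ is affine. Therefore
\[
0=H^i(\cA^*,\cO)=\bigoplus_kH^i(Q,\Sym^k\cA)\qquad(i>0).
\]
The last assertion follows from the Leray spectral sequence.
\end{proof}

\begin{rem}\label{cubic}
The lattice is essential.
Take $G=SL(3,\C)\ltimes\Sym^3\C^3$, and let $H^0$ be the line spanned by a cube.
Then $G/H^0$ is a homogeneous principal bundle over $\mathbb P^2$ with Atiyah bundle $\cO^{18}/\cO(-3)$.
This bundle is globally generated with determinant $K_{\mathbb P^2}^{-1}$, but its $H^1$ is $\C$.
The general fibers of $\mu$ are plane cubics.
\end{rem}

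\begin{ex}\label{four}
Let $L=\C^*\ltimes\C^2$, where $a\in\C^*$ acts by $(a^2,a^{-2})$.
Embed $\Z[\sqrt2,\sqrt{-1}]$ in $\C^2$ by the identity and the conjugation $\sqrt2\mapsto-\sqrt2$.
Then $\Gamma=\langle1+\sqrt2\rangle\ltimes\Z[\sqrt2,\sqrt{-1}]$ is a cocompact lattice.
Identify a Borel subgroup $S_0$ of $SL(2,\C)$ with $\C^*\ltimes(\C\times 0)\subset L$, and put $X=SL(2,\C)\times_{S_0}L/\Gamma$.
Then $\cA=\cO^3\oplus\cO(2)$ is globally generated on $\mathbb P^1$.
So $X$ is a homogeneous fourfold with Tits fibration $X\to\mathbb P^1$.
It is neither parallelizable nor simply connected.
\end{ex}

\section{Deformations of homogeneous complex structures}

\subsection{An extension of the structure group}\label{extension}
Let $\cX$ be the group of holomorphic characters of $\tilde L$ which are real on $\tilde\Gamma$.
Let $\fk\subset[\fl,\fl]$ be the smallest ideal such that every composition factor of the $\tilde L$-module $\fq=\fl/\fk$ is one-dimensional with character in $\cX$.
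Then $\fq$ is solvable, and minimality gives
\begin{equation}\label{minimal}
\Hom_{\fl}(\fk,\C_\alpha)=0\qquad(\alpha\in\cX).
\end{equation}
Take a Cartan subalgebra $\fc\subset\fq$ and the generalized weight decomposition $\fq=\bigoplus_{\alpha\in\cX}\fq_\alpha$.
Let $\delta(g)$ be the automorphism of $\fq$ equal to $\alpha(g)$ on $\fq_\alpha$. The bracket
\[
[\xi,\eta]'=[\xi,\eta]-\delta_*(\xi)\eta+\delta_*(\eta)\xi
\]
makes $\fq$ a nilpotent Lie algebra $\fv'$, graded by the $\fq_\alpha$. This is the nilshadow of $\fq$ (see \cite{Aus}).
Let $V'$ be its simply connected group.
The diagonal map $\fl\to\fl\ltimes_\delta\fv'$ is a homomorphism.
It integrates to a holomorphic homomorphism $g\mapsto g\,u(g)$ from $\tilde L$ to $\tilde L\ltimes_\delta V'$.

Let $V$ be the complex conjugate group of $V'$, with Lie algebra $\fv=\bigoplus\bar\fq_\alpha$.
We let $\tilde L$ act \emph{holomorphically} on $V$, by $\alpha(g)$ on $\bar\fq_\alpha$.
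On $\tilde\Gamma$ this action agrees with $\delta$. Hence the smooth map
\[
j:\tilde L\to\tilde L\ltimes V,\qquad j(g)=g\,u(g),
\]
satisfies $j(g\gamma)=j(g)j(\gamma)$ for $\gamma\in\tilde\Gamma$.

Let $c\in\pi_1(L)\subset\tilde\Gamma$. It is central and $\delta(c)=1$.
So $\log u(c)$ is killed by $\delta_*(\xi)+[\xi,\cdot\,]'$ for all $\xi\in\fq$.
For $\xi\in\fc$ this sum is a Jordan decomposition. Thus $\log u(c)$ is killed by $\delta_*$, and then by all $[\xi,\cdot\,]'$.
In other words, $u(c)$ lies in the vector group $V_0$ of $\tilde L$-fixed central elements of $V$.
We can therefore define
\[
\hat L=(\tilde L\ltimes V)/j(\pi_1(L)),\qquad 1\to V\to\hat L\to L\to1 .
\]
The map $j$ descends to a smooth section $L\to\hat L$, which embeds $\Gamma$ as a subgroup.

Let $\tilde\phi:\tilde I\to\tilde L$ lift the projection $I\to L$.
By (E), the restriction of $u\circ\tilde\phi$ to $\pi_1(I)$ extends to a holomorphic homomorphism $\kappa:\tilde I\to V_0$.
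Then $g\mapsto\tilde\phi(g)\kappa(g)$ descends to a holomorphic homomorphism $I\to\hat L$ lifting $I\to L$. Put
\[
\hat P=G\times_I\hat L,\qquad\hat X=\hat P/\Gamma,\qquad\hat\cA=T\hat P/\hat L,\qquad\cV=\hat P\times_{\hat L}\fv .
\]
The map $\hat X\to X$ is a holomorphic fiber bundle with contractible fiber $V$.
The tangent bundle of $\hat X$ is the pull-back of $\hat\cA$, and $\cV$ is an ideal of $\hat\cA$ with quotient $\cA$.

\subsection{The family}\label{family}
Let $\cF$ be the scheme of sub-bundles $\cV_t\subset\hat\cA$ for which the $\cO_Q$-linear bracket map $\bigwedge^2\cV_t\to\hat\cA/\cV_t$ vanishes.
It is locally closed in the Quot scheme of $\hat\cA$. We only use its analytic germ at $\cV$.

Each $\cV_t$ defines a holomorphic foliation of $\hat X$, and $\cV$ defines the foliation by the fibers of $\hat X\to X$.
Choose a smooth section of $\hat X\to X$.
For $\cV_t$ near $\cV$ it is transverse to the foliation, so local first integrals restrict to charts of a complex structure $X_t$ on $X$.
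The Frobenius theorem holds with parameters in an analytic space. So we obtain a deformation of $X$ over the germ $\cF$.

\begin{defi}
Let $\cK$ be the germ at $(\cV,1)$ of the analytic space of pairs $(t,\rho)$, where $t\in\cF$ and $\rho:\Sigma\to\Aut X_t$ is a homomorphism.
\end{defi}

This is an analytic germ because $\Sigma$ is finitely presented and the relative automorphism space is open in a relative Douady space \cite{Pou}.
Choose a finite good cover $\{U_i\}$ of $X$, and let $\gamma_{ij}\in\Sigma$ be the images of the transition elements of the covering $P\to X$.
Glue the open sets $U_i\subset X_t$, slightly shrunk, by $\rho(\gamma_{ij})$ instead of the identity.
This gives a deformation $X_{t,\rho}$ of $X$ over $\cK$. We shall prove that it is the Kuranishi family.

\section{Cohomology computation for the family $X_{t,\rho}$}

\subsection{Cohomology of the fiber}
The left action of $\tilde L$ identifies $A^{0,*}(F)$ with the Lie algebra complex $C^*(\bar\fl,C^\infty(F))$.
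We use two known results.
\begin{itemize}
\item For a compact quotient of a simply connected complex nilpotent group by a lattice, the forms with constant coefficients compute $H^{0,*}$ (Sakane \cite{Sak}).
\item $\dim H^{0,1}(F_s)=b_1(\Gamma_s)$ (Akhiezer \cite{Ak2}, see also \cite{Win}; this rests on a vanishing theorem of Raghunathan).
\end{itemize}

The map $\alpha\mapsto\chi_\alpha=\alpha/\bar\alpha$ is a bijection from $\cX$ onto the unitary characters of $\tilde L$ which are trivial on $\tilde\Gamma$.
We view these as functions on $F$.
Let $\sum\vartheta_\alpha$ be the projection to $\fq=\bigoplus\fq_\alpha$ of the right Maurer--Cartan form of $\tilde L$.
Since $g\mapsto g\,u(g)$ is a homomorphism into $\tilde L\ltimes_\delta V'$, we have $du\,u^{-1}=\sum\alpha^{-1}\vartheta_\alpha$ in $\fv'$.
Hence $j$ pulls back the $\fv$-component of the right Maurer--Cartan form of $\hat L$ to $\sum\chi_\alpha\bar\vartheta_\alpha$.
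This gives an embedding of complexes
\[
\bigwedge\fv^*\hookrightarrow\bigoplus_{\alpha\in\cX}C^*(\bar\fq,\C\chi_\alpha)\subset A^{0,*}(F).
\]
Its image is the generalized zero weight space of $\bar\fc$ in the direct sum.
A Lie algebra acts trivially on its own cohomology, so
\begin{equation}\label{shadow}
H^*(\fv)=\bigoplus_{\alpha\in\cX}H^*(\bar\fq,\C\chi_\alpha).
\end{equation}

Let $e:L\to E$ be the projection.
Taking the $(0,*)$-part of the pull-back identifies $A^*(E)^\Sigma$ with the direct summand $A^{0,*}(F_s)^K$ of $A^{0,*}(F_s)$.
Thus $H^*(\Sigma,\C)\to H^{0,*}(F_s)$ is injective, and it is bijective in degree one.

\begin{prop}\label{fiber}
The product map $H^*(\fv)\otimes H^*(\Sigma,\C)\to H^{0,*}(F)$ is bijective in degrees $0$ and $1$, and injective in degree $2$.
\end{prop}
\begin{proof}
The orthogonal projection onto a closed $\tilde L$-invariant subspace of $L^2(F)$ preserves smooth functions and commutes with $\bar\fl$.
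So each such subspace gives a direct summand of $H^{0,*}(F)$.

We first prove injectivity.
The spaces $\chi_\alpha C^\infty(F_s)$ are eigenspaces of $R$ for distinct characters. We have
\[
C^*\bigl(\bar\fl,\chi_\alpha C^\infty(F_s)\bigr)=C^*\bigl(\bar\fl_s,C^\infty(F_s)\otimes C^*(\bar\fr,\C\chi_\alpha)\bigr).
\]
By complete reducibility, $H^{0,*}(F)$ contains the direct sum over $\alpha$ of
\[
H^{0,*}(F_s)\otimes H^*(\bar\fr,\C\chi_\alpha)^{\bar\fl_s}.
\]
In degrees at most $2$ the second factor is $H^*(\bar\fl,\C\chi_\alpha)$, by the Whitehead lemmas.
By \eqref{minimal} and the five-term exact sequence, $H^*(\bar\fq,\C\chi_\alpha)\to H^*(\bar\fl,\C\chi_\alpha)$ is bijective in degrees $0,1$ and injective in degree $2$.
Together with \eqref{shadow}, this proves injectivity.

It remains to show that these summands exhaust $H^{0,1}(F)$.
Consider the bundle $F\to F'=\tilde L/N\tilde\Gamma$, whose fibers are the $N$-orbits.
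A $\bar\partial$-closed $(0,1)$-form whose coefficients have mean zero on every fiber is exact on every fiber, by Sakane's theorem.
By the Leray sequence its class comes from $F'$.
It then lies in two complementary summands and is zero.
Thus $H^{0,1}(F)=H^1(\bar\fl,C^\infty(F'))$.

The group $R/N$ is central in $\tilde L/N$ and acts on $F'$ through a compact torus.
Let $C_m\subset C^\infty(F')$ be the eigenspace of a character $m$ of this torus.
Fourier series converge in $C^\infty$ and the cohomology is finite-dimensional and Hausdorff.
So $H^{0,1}(F)$ is the direct sum over $m$ of
\[
H^1\bigl(\bar\fl_s,C_m\otimes H^0(\bar\fr,\C_m)\bigr)\ \oplus\ \bigl(C_m\otimes H^1(\bar\fr,\C_m)\bigr)^{\bar\fl_s}.
\]
The first term vanishes unless $m$ is trivial, and then it is $H^{0,1}(F_s)$.
The second term is finite-dimensional and stable under the holomorphic vector fields in $\fl_s$.
The coefficients of its elements therefore span a finite-dimensional subspace of $C_m$ which is stable under $\fl_s\oplus\bar\fl_s$.
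This is a finite-dimensional unitary representation of $L_s$, so it is trivial.
Hence each coefficient is a multiple of a unitary character of $\tilde L$ defined on $F$, that is, of some $\chi_\alpha$.
The second terms thus add up to $\bigoplus_\alpha H^1(\bar\fr,\C\chi_\alpha)^{\bar\fl_s}=H^1(\fv)$.
\end{proof}

\subsection{Involutive distributions}\label{distributions}
Let $B$ be a local Artin $\C$-algebra.
A \emph{$B$-distribution} on a manifold $Z$ is a locally free direct summand $\cW$ of $T_\C Z\otimes B$.
Its \emph{Frobenius tensor} is the bracket map $\bigwedge^2\cW\to(T_\C Z\otimes B)/\cW$.
If this vanishes, then $\cW$ is \emph{involutive}, and the smooth sections of $\bigwedge\cW^*\otimes(T_\C Z\otimes B)/\cW$ form its \emph{Bott complex}.

We recall the usual obstruction calculus.
Let $B'\to B$ be a surjection with one-dimensional kernel $\C\epsilon$.
Let $\cW$ be involutive over $B$, with reduction $\cW_0$ over $\C$.
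The lifts of $\cW$ to $B'$ form an affine space over the $1$-cochains of the Bott complex of $\cW_0$.
The Frobenius tensor of a lift is $\epsilon o$ for a $2$-cocycle $o$, and changing the lift by $a$ changes $o$ by $da$.
These constructions commute with pull-back by maps transverse to $\cW_0$.
For $\cW_0=T^{0,1}X$ this is Kodaira--Spencer theory, and $[o]\in H^2(X,\Theta_X)$ is the obstruction to extending a deformation.

Suppose that $q:Z\to X$ is a smooth fiber bundle with contractible fibers and $\cW_0=dq^{-1}(T^{0,1}X)$.
Let $\cW$ be an involutive lift of $\cW_0$ to $B$.
By the Poincar\'e and Dolbeault lemmas and induction on the length of $B$, the sheaf of first integrals of $\cW$ is a flat deformation of $q^{-1}\cO_X$.
As the fibers are contractible, it is the inverse image of a deformation of $\cO_X$.
This is the deformation of $X$ given by $\sigma^*\cW$, for any smooth section $\sigma$ of $q$.
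Also, by the homotopy formula, the map induced by $\sigma^*$ on the cohomology of the Bott complex of $\cW_0$ does not depend on $\sigma$.

We apply this to
\[
Z=(\hat P\times E)/\Gamma\longrightarrow X,\qquad\cW_0=T^{0,1}\hat P\oplus\cV\oplus T_\C E,
\]
and we fix a section $\sigma$.
Sections of $T^{0,1}Q\oplus\hat\cA\oplus T_\C E$ over $Q\times E$ are the $\hat L$-invariant complex vector fields on $\hat P\times E$, modulo the ideal of those of type $(0,1)$ along the fibers of $\hat P\to Q$.
So they have a Lie bracket, which computes the Bott differential of $\hat L$-invariant cochains vanishing on that ideal.
In particular
\[
\cC^*=C^\infty\Bigl(Q\times E,\ \bigwedge(T^{0,1}Q\oplus\cV\oplus T_\C E)^*\otimes\cA\Bigr)^\Sigma
\]
is a subcomplex of the Bott complex of $\cW_0$.
Its differential is $\bar\partial_Q+d_\cV+d_E$.
Here $d_\cV$ is the fiberwise Lie algebra differential with trivial coefficients, since $\cV$ is an ideal.

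Let $\cD^*=A^{0,*}(Q,\bigwedge\cV^*\otimes\cA)$ be the same complex without $E$.
The Hodge decomposition of $A^*(E)^\Sigma$ gives the K\"unneth formula
\begin{equation}\label{kunneth}
H^*(\cC)=H^*(\cD)\otimes H^*(\Sigma,\C).
\end{equation}

\begin{prop}\label{compare}
The map $\sigma^*:H^i(\cC)\to H^i(X,\Theta_X)$ is bijective for $i=0,1$ and injective for $i=2$.
\end{prop}
\begin{proof}
The map $\cC^*\to A^{0,*}(X,TX)$ comes from a map of complexes of fine sheaves on $Q$.
Trivialize $\hat P$ holomorphically over a polydisc $U\subset Q$.
Over $U$ the two complexes are the completed tensor products of $A^{0,*}(U,\cA)$ with $\bigwedge\fv^*\otimes A^*(E)^\Sigma$ and with $A^{0,*}(F)$ respectively.
To compute the map on cohomology over $U$, we may replace $\sigma$ by the section given by $(j,e):L\to\hat L\times E$.
By the K\"unneth formula and Proposition \ref{fiber}, the map of cohomology sheaves is bijective in degrees $0,1$ and injective in degree $2$.
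So the mapping cone has no cohomology sheaves in degrees at most $1$, and hence no hypercohomology in these degrees.
\end{proof}

Let $\cC^1_0\subset\cC^1$ be the space of cochains which vanish on $T^{0,1}Q$.
The vanishing theorem enters through the next lemma.

\begin{lem}\label{gauge}
If $a\in\cC^1$ and $da$ vanishes on $\bigwedge^2T^{0,1}Q$, then $a-db\in\cC^1_0$ for some $b\in\cC^0$.
\end{lem}
\begin{proof}
The restriction of $a$ to $T^{0,1}Q$ is a $\Sigma$-invariant smooth map $\psi$ from $E$ to the $\bar\partial$-closed forms in $A^{0,1}(Q,\cA)$.
By Theorem \ref{vanish} we have $H^1(Q,\cA)=0$.
So we can take $b=\bar\partial^*\Box^{-1}\psi$, where $\Box$ is the Dolbeault Laplacian for fixed metrics on $Q$ and $\cA$.
\end{proof}

\subsection{The Kuranishi space}
A \emph{special distribution} over $B$ is a $B$-distribution $T^{0,1}\hat P\oplus\cU$ on $Z$, where $\cU$ is a smooth $\Sigma$-invariant sub-bundle of $(\hat\cA\oplus T_\C E)\otimes B$ over $Q\times E$ lifting $\cV\oplus T_\C E$.
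We denote it by $\cU$.

An involutive $\cU$ determines a point $(t,\rho)\in\cK(B)$ as follows.
Fix $e_0\in E$.
Over $Q\times\{e_0\}$, the kernel $\cV_t$ of $\cU\to T_\C E\otimes B$ is holomorphic and involutive. This defines $t\in\cF(B)$.
The bundle $\cU$ also gives an involutive distribution on $\hat X\times E$, which has contractible fibers over $X$.
Taking a section with values in $\hat X\times\{e_0\}$, we see that the associated deformation of $X$ is $X_t$.
The action of $\Sigma$ on the factor $E$ preserves this distribution, so it induces $\rho:\Sigma\to\Aut X_t$.
The bundle $Z\to X$ is obtained by regluing $\hat X\times E\to X$ with the $\gamma_{ij}$.
Hence the deformation defined by $\cU$ on $Z$ is $X_{t,\rho}$.

For a point $t$ of $\cF$, let $\fa_t$ be the Lie algebra of holomorphic sections of $\hat\cA/\cV_t$ whose local lifts normalize $\cV_t$.
These sections act on first integrals, so they give vector fields on $X_t$.

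\begin{lem}\label{realize}
Every $(t,\rho)\in\cK(B)$ comes from an involutive special distribution. The natural maps
\[
\fa_t\to H^0(X_t,\Theta_{X_t/B}),\qquad\fa_t^{\rho(\Sigma)}\to H^0(X_{t,\rho},\Theta_{X_{t,\rho}/B})
\]
are bijective.
\end{lem}
\begin{proof}
Consider a map of non-negatively graded complexes of flat $B$-modules whose reduction is bijective on $H^0$ and injective on $H^1$.
It is bijective on $H^0$, as one sees by induction on the length of $B$, applied to the cone.

Replacing $\cV$ and $\cA$ by $\cV_t$ and $(\hat\cA\otimes B)/\cV_t$ in $\cD^*$ gives a subcomplex of the Bott complex of $T^{0,1}\hat X\oplus\cV_t$.
It is flat, it lifts $\cD^*$, and its $H^0$ is $\fa_t$.
Pull-back by a section maps it to the Dolbeault complex of $\Theta_{X_t/B}$.
By \eqref{kunneth} and Proposition \ref{compare}, the remark above applies. This gives the first bijection.

So $\rho$ takes values in $\exp\fa^0$, where $\fa^0\subset\fa_t$ is the nilpotent ideal of elements with zero reduction.
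This group is an iterated extension of vector groups.
Using partitions of unity, we find a smooth $\rho$-equivariant map $h:E\to\exp\fa^0$ with $h(e_0)=1$.
Its logarithmic derivative is a flat connection form $\theta\in A^1(E)^\Sigma\otimes\fa^0$ with holonomy $\rho$.
Let $\cU$ be spanned by $\cV_t$ and by lifts of the horizontal vectors $w+\theta(w)$, $w\in T_\C E$.
It is involutive because $\theta$ is flat and its values are holomorphic and normalize $\cV_t$. It gives back $(t,\rho)$.

Finally, replacing $\cV\oplus T_\C E$ by $\cU$ gives a flat lift of $\cC^*$.
Its $H^0$ consists of the $\Sigma$-invariant $\theta$-parallel maps $E\to\fa_t$, so it is $\fa_t^{\rho(\Sigma)}$.
Proposition \ref{compare} gives the second bijection.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a compact complex homogeneous manifold.
\begin{enumerate}
\item The family $X_{t,\rho}$ over $\cK$ is the Kuranishi family of $X$.
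\item For all $(t,\rho)\in\cK$ near the base point, the Lie algebra of holomorphic vector fields on $X_{t,\rho}$ is $\fa_t^{\rho(\Sigma)}$.
\end{enumerate}
\end{thm}
\begin{proof}
We start with tangent spaces. The tangent space of $\cF$ is
\[
T\cF=\ker\Bigl(d_\cV:H^0(Q,\cV^*\otimes\cA)\to H^0(Q,\textstyle\bigwedge^2\cV^*\otimes\cA)\Bigr).
\]
This equals $H^1(\cD)$, because $H^1(Q,\cA)=0$ and $d_\cV$ vanishes on $\cA$.
We have $T\cK\cong T\cF\oplus\Hom(\Sigma,\g)$.
So $\dim T\cK=\dim H^1(X,\Theta_X)$ by \eqref{kunneth} and Proposition \ref{compare}.
The involutive special distributions over the dual numbers are the cocycles in $\cC^1_0$.
By Lemma \ref{gauge} they represent all of $H^1(\cC)$.
Hence the Kodaira--Spencer map $T\cK\to H^1(X,\Theta_X)$ is surjective, and so bijective.

Let $B'\to B$ be a surjection with one-dimensional kernel, and let $(t,\rho)\in\cK(B)$.
Suppose that $X_{t,\rho}$ extends to a deformation $X'$ over $B'$.
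Represent $(t,\rho)$ by $\cU$ as in Lemma \ref{realize}.
The special lifts of $\cU$ to $B'$ form a non-empty affine space over $\cC^1_0$. Choose one.
Its Frobenius tensor is given by a cocycle $o\in\cC^2$, which vanishes on $\bigwedge^2T^{0,1}Q$ because $T^{0,1}\hat P$ is involutive.
The class $\sigma^*[o]$ is the obstruction to extending $X_{t,\rho}$, so it is zero.
By Proposition \ref{compare} we have $o=da$ with $a\in\cC^1$, and by Lemma \ref{gauge} we may take $a\in\cC^1_0$.
Changing the lift by $-a$ gives an involutive special lift of $\cU$.
It defines a lift of $(t,\rho)$ to $\cK(B')$.
The corresponding extension of $X_{t,\rho}$ differs from $X'$ by an element of $H^1(X,\Theta_X)$, which we remove by the action of $T\cK$.

Thus the map from $\cK$ to the deformation functor of $X$ is formally smooth and bijective on tangent spaces.
So the classifying map from $\cK$ to the Kuranishi space is an isomorphism on completed local rings, and hence an isomorphism of analytic germs. This proves (1).

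As functors of the base, the sources and targets of the two maps in Lemma \ref{realize} are represented by linear fiber spaces over $\cK$.
By the lemma, the linear maps between them are bijective on Artinian points over the base point.
They are therefore isomorphisms over a neighborhood of it. This proves (2).
\end{proof}

\begin{cor}
If $b_1(\Sigma)=0$, then the Kuranishi space of $X$ is the germ of the quasi-projective scheme $\cF$, and every small deformation of $X$ is a transversal of a holomorphic foliation on the fixed manifold $\hat X$.
This holds whenever $\fl$ has no quotient isomorphic to $\mathfrak{sl}_2(\C)$.
\end{cor}
\begin{proof}
If $b_1(\Sigma)=0$, every homomorphism from $\Sigma$ to a torsion-free nilpotent group is trivial. So $\cK(B)=\cF(B)$ for all $B$.
If $\fl_s$ has no factor $\mathfrak{sl}_2(\C)$, then $\Sigma$ has Kazhdan's property (T), and so $b_1(\Sigma)=0$.
\end{proof}

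\begin{ex}
Let $X$ be simply connected. Then $L=F$ is a complex torus, say of dimension $l$, and $\cV=\bar\fl\otimes\cO_Q$.
We have $H^0(Q,\hat\cA)=\mathfrak{aut}(Q)\oplus\fl\oplus\bar\fl$, with the last two summands central.
Since $H^1(Q,\cO_Q)=0$, every sub-bundle near $\cV$ is trivial, and is spanned by the graph of a linear map $\bar\fl\to\mathfrak{aut}(Q)\oplus\fl$.
Brackets lie in $\mathfrak{aut}(Q)$, which meets the graph in $0$.
So the Kuranishi space is the germ at $0$ of the scheme
\[
\{(\xi_1,\dots,\xi_l)\in\mathfrak{aut}(Q)^l\mid[\xi_i,\xi_j]=0\}\times\C^{l^2}.
\]
For compact Lie groups this is the description of Ishida and Kasuya \cite{IK}.
\end{ex}

\begin{ex}
In Example \ref{four} all weights are real on $\Gamma$.
So $\fq=\fl$, the algebra $\fv$ is abelian, and $\cV=\cO(-2)\oplus\cO\oplus\cO(2)$. We get
\[
\dim H^1(X,\Theta_X)=h^0(\cA(2))+h^0(\cA)+h^0(\cA(-2))=14+6+1=21 .
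\]
The last direction tilts $\cO(2)\subset\cV$ towards $\cO(2)\subset\cA$ inside the abelian ideal $\C^2\oplus\fv$ of $\Lie\hat L$, so it is unobstructed.
It is not in the image of $H^1(X,\cO_X)\otimes\g=H^0(\cV^*)\otimes H^0(\cA)$.
This cannot happen in the parallelizable or the simply connected case.
\end{ex}

\section{Rigidity and non-homogeneous deformations}
We call $X$ \emph{locally rigid} if, in every deformation of $X$, all fibers near the central one are biholomorphic to $X$.
For $\xi\in\g$, let $\g^\xi$ be its centralizer.

\begin{prop}\label{line}
Assume $b_1(F)>0$, and let $\xi\in\g$ be non-zero.
There is a deformation $(X_z)$ of $X$ over a disc, with non-zero Kodaira--Spencer class, such that $H^0(X_z,\Theta_{X_z})\cong\g^\xi$ as Lie algebras for small $z\ne0$.
For such $z$, the manifold $X_z$ is homogeneous if and only if $\g^\xi$ spans $TX$.
\end{prop}
\begin{proof}
Let $\tilde H\subset\tilde I$ be the preimage of $H$, so that $\pi_1(F)=\pi_0(\tilde H)$.
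Choose a non-zero locally constant homomorphism $\tau:\tilde H\to\R$.
By (E), there is a holomorphic homomorphism $\kappa:\tilde I\to\C$ equal to $\tau$ on $\pi_1(I)$.
Then $\tau-\kappa$ descends to $H$, and defines a $G$-equivariant principal $\C$-bundle $Y=G\times_H\C$ over $X$.
Its class $\eta\in H^1(X,\cO_X)$ is $G$-invariant.

On $F$ this bundle is isomorphic to the flat bundle given by $\tau$.
If it were trivial, a holomorphic function on the universal cover of $F$ would have periods $\tau$.
Its imaginary part would descend to $F$ and be constant, which forces $\tau=0$.
So $\eta$ is non-zero on $F$, and by invariance on every fiber of $\pi$.
On each fiber $TX$ is trivial and the elements of $\g$ are constant. Hence
\begin{equation}\label{nonzero}
\eta\otimes\zeta\ne0\ \text{ in }H^1(X,\Theta_X)\qquad\text{for all }\zeta\in\g\setminus\{0\}.
\end{equation}

Let $w$ generate the principal action on $Y$.
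For small $z$, a smooth section of $Y\to X$ is transverse to the holomorphic vector field $w+z\xi$, and so it inherits a complex structure $X_z$.
Local holomorphic sections of $Y$ serve as charts.
If $(\eta_{ij})$ is their cocycle, the changes of charts are $\exp(-z\eta_{ij}\xi)$ to first order in $z$.
So the Kodaira--Spencer class is $\eta\otimes\xi$ up to sign, and it is non-zero.

The algebra $\g^\xi$ commutes with $w+z\xi$. It therefore acts on $X_z$, faithfully for small $z$.
Conversely, the direct image of the relative tangent sheaf is locally free on the disc, and its rank is $h^0(X_z,\Theta_{X_z})$ for small $z\neq0$.
Its fiber at $0$ embeds in $\g$ and consists of fields $\zeta$ which extend to first order.
The Lie derivative of the Kodaira--Spencer class along such a field is zero, that is, $\eta\otimes[\zeta,\xi]=0$.
By \eqref{nonzero} we get $\zeta\in\g^\xi$. So $H^0(X_z,\Theta_{X_z})\cong\g^\xi$.

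Finally, $X_z$ is homogeneous if and only if $\g^\xi$ and $w+z\xi$ span $TY$ along the section.
Since $\xi\in\g^\xi$, this means that $\g^\xi$ spans $TX$.
\end{proof}

\begin{thm}\label{rigid}
For a compact complex homogeneous manifold $X$ with Tits fiber $F$, the following are equivalent:
\begin{enumerate}
\item $X$ is locally rigid;
\item $H^1(X,\Theta_X)=0$;
\item $H^1(X,\cO_X)=0$;
\item $b_1(F)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (4). A non-zero holomorphic homomorphism $\tilde L\to\C$ cannot vanish on $\tilde\Gamma$. So $\fl$ is perfect and $\fv=0$.
Also $b_1(\Sigma)=0$.
By Proposition \ref{fiber} we have $R^1\pi_*\cO_X=0$.
This gives (3), and by Theorem \ref{vanish} it gives (2), which implies (1).

If $b_1(F)>0$, the proof of Proposition \ref{line} shows that (2) and (3) fail.
A family over a disc whose fibers are all biholomorphic is locally trivial \cite{FG}, so its Kodaira--Spencer class is zero. Hence (1) fails too.
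\end{proof}

\begin{thm}\label{nonhom}
Let $X$ be a compact complex homogeneous manifold which is neither locally rigid nor a torus.
Then $X$ has a deformation $(X_z)$ over a disc such that, for $z\ne0$, the manifold $X_z$ is not homogeneous and its Lie algebra of holomorphic vector fields is nilpotent.
Consequently, all small deformations of a compact complex homogeneous manifold are homogeneous if and only if it is locally rigid or a torus.
\end{thm}
\begin{proof}
By Theorem \ref{rigid} we have $b_1(F)>0$. Since $X$ is not a torus, $\g$ is not abelian.
Choose a regular element $\xi\in\g$ which is not central.
Then $\g^\xi$ lies in a Cartan subalgebra, so it is nilpotent.
Suppose that $\g^\xi$ spans $TX$.
Then it spans $TQ$, and Borel's fixed point theorem shows that $Q$ is a point.
So $\dim\g=\dim X\le\dim\g^\xi$, and $\xi$ is central, a contradiction.
Proposition \ref{line} now gives the required family.
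The last assertion follows because small deformations of complex tori are complex tori.
\end{proof}

\end{document}
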